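\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\overline{\mathfrak n}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{The order of the poles of the intertwining operators for the generalized principal series on $R$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intertwining operator for densities on a flag manifold $G/P$ is studied without assuming that $G/P$ is a symmetric space. For every complex semisimple group $G$ and every parabolic subgroup $P$, the exact order of each pole is given by a closed formula in terms of roots. For a real $R$-space the same formula is an upper bound, and the exact order is read off from a single vector of rational functions. It is made explicit for all simple symmetric $R$-spaces. Along the way, the Bernstein-Sato polynomial of the highest weight matrix coefficient of an arbitrary irreducible representation is computed.
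\end{abstract}
\footnotetext[0]{2020 Mathematics Subject Classification: 22E45, 22E46, 14F10}

\section*{Introduction}

An \emph{$R$-space} is a quotient $X=G/P$ of a real semisimple Lie group by a parabolic subgroup. The group acts on densities of any complex order on $X$. The resulting representations $\pi_\lambda$, the \emph{generalized principal series}, come with intertwining operators $J_\lambda$, which depend meromorphically on $\lambda$ \cite{vw}. When $X$ is also a Riemannian symmetric space, Clerc \cite{c} proved a Bernstein-Sato identity for the kernel of $J_\lambda$ and placed the poles in at most two arithmetic progressions. The orders of the poles are not determined there, and some of the listed points turn out to be regular.

Much is known for symmetric $R$-spaces: spectra and composition series (\cite{oz}, \cite{op}, \cite{ms} and their references), and orders of poles in several families (\cite{gs}, \cite{mu}, \cite{ags}; see \cite{ly} for multiplicity-free complex situations). Beyond the symmetric case, Hsu \cite{h1}, \cite{h2} bounds the poles by products of $L$-factors and obtains a Bernstein-Sato identity, for \emph{maximal} parabolic subgroups of split classical groups and of $G_2$. For Bernstein-Sato polynomials on flag manifolds, Kashiwara \cite{ks} settled the case of a Borel subgroup. Gyoja \cite{g} developed methods of computation and conjectured a general relation with the irreducibility of generalized Verma modules. Marastoni \cite{ma} proved a microlocal version of these conjectures. Kamita \cite{km} described the polynomial through universal Verma modules and determined it for Abelian nilradicals (see also \cite{w}).

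In the present paper $G$ and $P$ are arbitrary. Let $\Phi$ be the set of roots of the nilradical $\fn$, let $\rho=\rho_\fl+\rho_\fn$ be the usual half sum, and let $\delta$ be the Weyl dimension polynomial of the Levi factor $\fl$. Put $\NN=\{0,1,2,\dots\}$ and
\begin{equation}\label{m}
m(\lambda)=\sum_{\beta\in\Phi,\ \langle\Lambda,\beta^\vee\rangle\in-\NN}\delta(s_\beta\Lambda),
\qquad\text{where }\Lambda=2\lambda\rho_\fn+\rho_\fl\ .
\end{equation}
Individual terms may be negative. The results are the following.

$\bullet$ For every complex flag manifold, the order of the pole of $J_\lambda$ at $\lambda$ is \emph{exactly} $m(\lambda)$ (Theorem \ref{complex}).

$\bullet$ For every real $R$-space the order is at most $m(\lambda)$. It is periodic for $\lambda\leq0$, and all its values are determined by one finite-dimensional vector of rational functions (Theorem \ref{real}). For simple symmetric $R$-spaces it is given in closed form (Theorem \ref{symmetric}).

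$\bullet$ For every dominant weight, the Bernstein-Sato polynomial of the highest weight matrix coefficient is given by a formula of the same kind (Theorem \ref{bs}). For maximal parabolic subgroups this proves the irreducibility criterion conjectured by Gyoja.

The first statement is not a formal consequence of the third, since for a general polynomial a root of the Bernstein-Sato polynomial need not give a pole \cite{dly}. One thing is \emph{not} achieved: for a real $R$-space which is neither complex nor symmetric, the exact order is reduced to linear algebra, but no closed formula is obtained. For split real groups the bounds of \cite{h1}, where they apply, can be sharper than $m(\lambda)$.

The strategy is to replace the Jordan triple systems of \cite{c} by scalar generalized Verma modules. Such a module is free of rank one over an enveloping algebra, so all its nonzero submodules have the same growth. This familiar fact (see e.g.\ \cite{bx}) lets one extract the \emph{length} of the Jantzen filtration from Jantzen's determinant formula. It also shows that lengths subtract under tensoring with a finite-dimensional module. The differential operator is then built in the spirit of \cite{ks} and \cite{km}, and an integral formula shows that nothing has been lost.

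The full complex flag manifold, of complex dimension $N$, gives an illustration. Here $\delta=1$, and $m(\lambda)$ counts the positive coroots whose height $h$ satisfies $2\lambda h\in-\NN$. So $J_\lambda$ has a pole of order $N$ at each point of $-\frac12\NN$, although $J_\lambda1=(2\lambda)^{-N}$ detects only the first one.

Section 1 introduces the operators. Section 2 computes the order of the poles of the inverse of the contravariant form. Section 3 establishes the Bernstein-Sato identity, and Section 4 proves that it is optimal. Section 5 treats the poles of $J_\lambda$, successively for complex, real and symmetric $R$-spaces.

\section{$R$-spaces, generalized principal series and intertwining operators}

Let $\mathbb G$ be a connected, simply connected complex semisimple group with Lie algebra $\fg$, and let $\mathbb P$ be a proper parabolic subgroup with Lie algebra $\fp$. In the \emph{complex case}, $G=\mathbb G$ and $\epsilon=2$. In the \emph{real case}, $G$ is the connected subgroup attached to a real form of $\fg$ over which $\fp$ is defined, and $\epsilon=1$. In both cases $P=G\cap\mathbb P$, $X=G/P$, and $o$ is the origin. Every $R$-space occurs in the real case. The complex case is singled out because the roots of $\fg$, and not those of $\fg\oplus\fg$, are the relevant ones there.

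Let $\sigma$ be a Cartan involution of $G$, let $K=G^\sigma$, and let $dx$ be the $K$-invariant probability measure on $X$. Write $\fp=\fl\oplus\fn$ with $\fl=\fp\cap\sigma(\fp)$, and let $\fm$ be the opposite nilradical, with group $\overline N$. Choose a Cartan subalgebra of $\fl$ and a positive system $\Delta_\fl^+\cup\Phi$. The half sums of $\Delta^+_\fl$ and $\Phi$ are $\rho_\fl$ and $\rho_\fn$, and
\[\delta(\mu)=\prod_{\alpha\in\Delta_\fl^+}\frac{\langle\mu,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\ .\]

The top exterior power of $\fn$ generates in $\bigwedge\fg$ an irreducible module of highest weight $2\rho_\fn$. It has a Hermitian product for which $\sigma(g)=(g^*)^{-1}$, and in the real case it has a real structure. Let $v$ be a unit highest weight vector, real in the real case. For $x=go$, let $\hat x=gv/|gv|$, which is well defined up to a scalar of modulus one. The Jacobian of $g$ at $x$ is $j(g,x)=|g\hat x|^{-\epsilon}$, since both sides are cocycles which are trivial on $K$ and agree on $P\times\{o\}$. Hence the kernel
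\[\widetilde c(x,y)=|\langle\hat x,\hat y\rangle|^\epsilon\quad\text{satisfies}\quad
\widetilde c(gx,\sigma(g)y)=j(g,x)\,\widetilde c(x,y)\,j(\sigma(g),y)\ .\]
For symmetric $X$ this is the kernel of \cite{c}, because the covariance and the value at $(o,o)$ determine it. For $\varphi\in\mathcal C^\infty(X)$, set
\[\pi_\lambda(g)\varphi(x)=j(g^{-1},x)^{\frac12+\lambda}\varphi(g^{-1}x),\qquad
J_\lambda\varphi(x)=\int_X\widetilde c(x,y)^{\lambda-\frac12}\varphi(y)\,dy\ .\]
The integral converges for $\Re\lambda\geq\frac12$, and a change of variable gives $J_\lambda\pi_\lambda(g)=\pi_{-\lambda}(\sigma(g))J_\lambda$. As $J_\lambda$ commutes with $K$, it has the same poles, with the same orders, as the distribution
\[T_\lambda(\varphi)=J_\lambda\varphi(o)\ .\]
The question addressed is to find this order, denoted by $m_X(\lambda)$.

The following conventions are used. The order of the pole of a family of linear maps at $t_0$ is the supremum of the orders of the poles of its coefficients, and is $0$ at a regular point. If it is a finite number $n$, the \emph{leading coefficient} is the value at $t_0$ of $(t-t_0)^n$ times the family. The order of vanishing of a polynomial $b$ at $s$ is $\ord_sb$. Finally, $dx$ is the image of a smooth compactly supported density on $G$, so that integrals over $X$ can be rewritten as integrals over $G$.

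\section{Generalized Verma modules and the contravariant form}

In Sections 2--4, $\omega$ is any dominant integral weight which is orthogonal to the roots of $\fl$ and to no other root. Let $\tau$ be an involutive anti-automorphism of $\fg$ with $\tau(\fn)=\fm$, $\tau(\fl)=\fl$ and $\omega\circ\tau=\omega$ on $\fl$. It will be the Chevalley anti-automorphism, except in the real case of Section 5, where $\omega=2\rho_\fn$ and $\tau=-\sigma$.

Let $H$ be a positive multiple of the element of the center of $\fl$ dual to $\omega$, such that the numbers $\beta(H)$, $\beta\in\Phi$, are integers. Then $-H$ grades the enveloping algebra $U=U(\fm)$, with Hilbert series $h_U(q)=\prod_{\beta\in\Phi}(1-q^{\beta(H)})^{-1}$.

For $t\in\mathbb C$, let $M_t=U(\fg)\otimes_{U(\fp)}\mathbb C_{t\omega}$, with generator $v_t$, and identify it with $U$. The graded dual $\cO$ of $U$ is the algebra of polynomial functions on $\overline N$, through $\varphi(Y)=(R(Y)\varphi)(1)$, where $R$ is the action by left invariant operators. Denote by $\cO_t$ the space $\cO$ with the action $(Z\varphi)(Y)=\varphi(\tau(Z)Y)$, $Z\in\fg$, $Y\in M_t$. There is a unique $\fg$-map
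\[S_t:M_t\longrightarrow\cO_t,\qquad S_tv_t=1\ .\]
It is the contravariant form of $M_t$. It is symmetric, preserves degrees and depends polynomially on $t$, and its kernel is the maximal proper submodule. Recall the following standard facts.

$\bullet$ The action of $\fm$ on $M_t$ does not depend on $t$. Neither does the action of $\fp$ on $\cO_t$, up to the character $t\omega$.

$\bullet$ The multiplication $\cO_s\otimes\cO_t\to\cO_{s+t}$ is a $\fg$-map, being the transpose of the map $M_{s+t}\to M_s\otimes M_t$ given by $v_{s+t}\mapsto v_s\otimes v_t$.

$\bullet$ For $k\in\NN$, the image $V_k$ of $S_k$ is the irreducible module of highest weight $k\omega$. It carries a contravariant symmetric form $(\,,)$, and $u\in V_k$ is the function $z\mapsto(zv_k,u)$ on $\overline N$. One has $V_kV_l=V_{k+l}$, so the $V_k$ increase. Each of them is stable under $\fp$ in every $\cO_t$.

We use \emph{Jantzen's determinant formula} (\cite{j}, Satz 2; also \cite{oy}, Theorem 1). For the Chevalley anti-automorphism, the determinant of $S_t$ on the subspace of $U$ of weight $-\nu$ is a nonzero constant times
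\begin{equation}\label{jantzen}
\prod_{\beta\in\Phi}\prod_{n\geq1}\big(\langle t\omega+\rho,\beta^\vee\rangle-n\big)^{N(\beta,n,\nu)},\qquad
\sum_\nu N(\beta,n,\nu)e^{-\nu}=\frac{\chi_\fl(-n\beta)}{\prod_{\alpha\in\Phi}(1-e^{-\alpha})}\ .
\end{equation}
Here $\chi_\fl(\mu)$ is the virtual character of $\fl$ given by Weyl's formula for the weight $\mu$. Its dimension is $\delta(\mu+\rho)$. Another choice of $\tau$ composes $S_t$ with a degree preserving automorphism of $U$ which is independent of $t$, so the determinant in each degree changes only by a nonzero constant.

In particular $S_t^{-1}$ is rational in $t$, and $\bigcup_kV_k=\cO$. We also regard $S_t^{-1}$ as a symmetric contravariant form on $\cO_t$. Let $\ell(t_0)$ be the order of its pole at $t_0$. Thus $\ell(t)=0$ if and only if $M_t$ is irreducible.

\begin{lemma}\label{growth}
If $W$ is a nonzero graded left ideal of $U$, then $h_W(q)/h_U(q)\to1$ as $q\to1^-$.
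\end{lemma}

\begin{proof}
Let $Y\in W$ be nonzero and homogeneous of degree $n$. As $U$ has no zero divisors, $UY\subset W\subset U$ gives $q^nh_U(q)\leq h_W(q)\leq h_U(q)$ for $0<q<1$.
\end{proof}

\begin{proposition}\label{length}
The number $\ell(t)$ is finite, and
\[\ell(t)=\sum_{\beta\in\Phi,\ \langle t\omega+\rho,\beta^\vee\rangle\in1+\NN}\delta\big(s_\beta(t\omega+\rho)\big)\ .\]
\end{proposition}

\begin{proof}
Fix $t_0$. Let $M^i$ be the set of values $Y(t_0)$, where $Y(t)\in U[t]$ and $S_tY(t)$ is divisible by $(t-t_0)^i$. This is the Jantzen filtration, and each $M^i$ is a graded left ideal of $U$. Put $S_t$ in Smith normal form in each degree. One sees that $\ell(t_0)$ is the number of $i\geq1$ with $M^i\neq0$, and that the order of vanishing of the determinant in a given degree is the sum over $i\geq1$ of the dimensions of the $M^i$ in that degree.

Let $n_\beta=\langle t_0\omega+\rho,\beta^\vee\rangle$. Substitute $q^{\nu(H)}$ for $e^{-\nu}$ in \eqref{jantzen}. As the roots of $\fl$ vanish on $H$,
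\[\sum_{i\geq1}\frac{h_{M^i}(q)}{h_U(q)}=\sum_{\beta\in\Phi,\ n_\beta\in1+\NN}\delta(\rho-n_\beta\beta)\,q^{n_\beta\beta(H)}\ .\]
Let $q\to1^-$. By Lemma \ref{growth} each nonzero term on the left tends to $1$. So there are finitely many such terms, and their number is the limit of the right side. Finally $\delta(\rho-n_\beta\beta)=\delta(t_0\omega+\rho-n_\beta\beta)$, because $\omega$ is orthogonal to the roots of $\fl$.
\end{proof}

\begin{lemma}\label{fair}
Let $\omega=2\rho_\fn$ and let $s\leq-\frac12$ be real. Then $\ell(s)=0$, and $\cO_{s+k}=U\cdot V_k$ for all $k\in\NN$.
\end{lemma}

\begin{proof}
The first assertion follows from a well-known argument with the Casimir operator. If $M_s$ is reducible, it contains a highest weight vector of weight $s\omega-\nu$, where $\nu$ is a nonempty sum of elements of $\Phi$ and $-\nu$ is dominant for $\fl$. Then $|s\omega+\rho-\nu|^2=|s\omega+\rho|^2$, that is
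\[|\nu|^2=(2s+1)(\nu,\omega)+2(\nu,\rho_\fl)\leq0\ ,\]
which is absurd. Hence $\cO_s=U\cdot1$, and therefore $\cO_s\otimes V_k=U\cdot(1\otimes V_k)$. The multiplication maps this module onto $\cO_{s+k}$.
\end{proof}

\section{Bernstein-Sato identity for the kernel}

The next proposition is the main step of the paper.

\begin{proposition}\label{translation}
Let $k\in\NN$ and $s_0\in\mathbb C$. The restriction of $S_{s+k}^{-1}$ to $V_k$ has a pole of order exactly $\ell(s_0+k)-\ell(s_0)$ at $s_0$.
\end{proposition}

\begin{proof}
Let $n$ be the order in question, which is finite. Let $\mu:\cO_s\otimes V_k\to\cO_{s+k}$ be the multiplication, and set
\[\Pi_s=S_{s+k}^{-1}\circ\mu\circ(S_s\otimes1):M_s\otimes V_k\longrightarrow M_{s+k}\ .\]
This map is rational in $s$, preserves degrees, and commutes with the action of $U$, which does not depend on $s$. The $U$-module $M_s\otimes V_k$ is generated by $v_s\otimes V_k$, and $\Pi_s(v_s\otimes u)=S_{s+k}^{-1}u$. Hence $\Pi_s$ has a pole of order $n$, and its leading coefficient $\Pi^0$ is a nonzero graded $U$-map.

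Let $A$ be the leading coefficient of $S_s^{-1}$ at $s_0$. It is a nonzero $\fg$-map $\cO_{s_0}\to M_{s_0}$, so its image $W$ is a nonzero graded left ideal of $U$. Suppose that $\Pi^0$ vanishes on $W\otimes V_k$. Then the Hilbert series of the image of $\Pi^0$ is at most $(h_U-h_W)h_{V_k}$, which is $o(h_U)$ as $q\to1^-$ by Lemma \ref{growth}. But this image is a nonzero graded left ideal of $U$, and the same lemma gives a contradiction.

Thus $\Pi^0\circ(A\otimes1)\neq0$, and
\[\Pi_s\circ(S_s^{-1}\otimes1)=S_{s+k}^{-1}\circ\mu\]
has a pole of order exactly $n+\ell(s_0)$. As $\mu$ is onto and independent of $s$, this order is also $\ell(s_0+k)$.
\end{proof}

Let $b(s)$ be the monic polynomial of least degree such that the restriction of $b(s)S_{s+1}^{-1}$ to $V_1$ is polynomial in $s$. Put
\[m_\omega(s)=\sum_{\beta\in\Phi,\ \langle s\omega+\rho,\beta^\vee\rangle\in-\NN}\delta\big(s_\beta(s\omega+\rho)\big)\ .\]

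\begin{proposition}\label{roots}
For all $s\in\mathbb C$,
\[\ord_sb=\ell(s+1)-\ell(s)=m_\omega(s)-m_\omega(s+1)\ .\]
Consequently $m_\omega(s)=\sum_{i\geq0}\ord_{s+i}b=\ell(s+k)-\ell(s)$ for all large integers $k$.
\end{proposition}

\begin{proof}
The first equality is Proposition \ref{translation} with $k=1$. By Proposition \ref{length}, $\ell(s)+m_\omega(s)$ is the sum of the $\delta(s_\beta(s\omega+\rho))$ over those $\beta\in\Phi$ for which $\langle s\omega,\beta^\vee\rangle\in\ZZ$. This set of roots depends only on the class of $s$ modulo $\ZZ$, so $\ell+m_\omega$ is polynomial on each class. For $\Re s$ large, $m_\omega(s)=0$ and $\ell(s+1)-\ell(s)=\ord_sb=0$. So the polynomial is constant, and the other assertions follow.
\end{proof}

Write $v=v_1$, and consider the highest weight matrix coefficient
\[f(g)=(gv,v),\qquad g\in\mathbb G\ .\]
It does not depend on $\tau$. For $u\in V_1$ let $Y_s(u)=b(s)S_{s+1}^{-1}u\in U$, and define
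\[(E_s\varphi)(g)=\big(R(Y_s(g^{-1}v))\varphi\big)(g)\ .\]
This is a holomorphic differential operator on $\mathbb G$, with regular coefficients depending polynomially on $s$.

\begin{proposition}\label{identity}
For any local determination of $\log f$,
\[E_sf^{s+1}=b(s)f^s\ .\]
\end{proposition}

\begin{proof}
For $y\in V_1$ let $F_y(x)=(xv,y)$, $x\in\mathbb G$. We first show that, for $y\in\mathbb C^\times\overline Nv$ and $u\in V_1$,
\begin{equation}\label{local}
\big(R(Y_s(u))F_y^{s+1}\big)(1)=b(s)\,(u,y)\,F_y(1)^s\ .
\end{equation}
Both sides are homogeneous of degree $s+1$ in $y$, so we may take $y=zv$ with $z\in\overline N$. Then $F_y(1)=1$. For $t\in\NN$ one has $F_y(x)^t=(xv_t,zv_t)$, hence
\[\big(R(Y)F_y^t\big)(1)=(Yv_t,zv_t)=(S_tY)(z),\qquad Y\in U\ .\]
The two extreme terms are polynomials in $t$, so they agree for all $t$. With $t=s+1$ and $Y=Y_s(u)$ this gives $b(s)u(z)=b(s)(u,y)$, which is \eqref{local}.

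Now $f(gx)=F_y(x)$ with $y=\tau(g)v$, and this vector lies in $\mathbb C^\times\overline Nv$ for $g$ in a dense open set. Apply \eqref{local} with $u=g^{-1}v$, and observe that $(g^{-1}v,\tau(g)v)=1$.
\end{proof}

\begin{lemma}\label{continuation}
Suppose that $\widetilde E_sf^{s+1}=\widetilde b(s)f^s$, where $\widetilde b$ is a nonzero polynomial and $\widetilde E_s$ is a polynomial family of regular differential operators on $\mathbb G$. Then the distributions $|f|^{2s}\overline f^{\,-j}$ on $\mathbb G$ $(j\in\ZZ)$ extend meromorphically in $s$, with a pole of order at most $\sum_{i\geq0}\ord_{s+i}\widetilde b$ at $s$. The same holds for $|f|^s$ on a real form $G$ on which $f$ is real.
\end{lemma}

\begin{proof}
Let $F_{s,j}$ stand for $|f|^{2s}\overline f^{\,-j}$ in the first case and for $|f|^s(\sgn f)^j$ in the second. Then $\widetilde E_sF_{s+1,j+1}=\widetilde b(s)F_{s,j}$ wherever $f\neq0$, hence everywhere for $\Re s$ large. By iteration,
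\[F_{s,j}=\frac{\widetilde E_s\cdots\widetilde E_{s+n-1}F_{s+n,j+n}}{\widetilde b(s)\cdots\widetilde b(s+n-1)}\ .\]
On a given right half-plane and for $n$ large, $F_{s+n,j+n}$ is a continuous function which depends holomorphically on $s$.
\end{proof}

\section{An integral formula and the Bernstein-Sato polynomial}

In this section $G=\mathbb G$ and $\tau$ is the Chevalley anti-automorphism. Let $u\mapsto\overline u$ be the conjugation of $\cO$ defined by the split real form of $\fg$. It preserves each $V_k$, and $\langle u,w\rangle=(u,\overline w)$ is a Hermitian product on $V_k$, invariant under the compact form $K$. Let $dz$ be the measure on $\overline N$ which corresponds to $dx$ under $z\mapsto zo$. Let
\[d(t)=\prod_{\beta\in\Phi}\frac{\langle t\omega+\rho,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}\ ,\]
so that $d(k)=\dim V_k$. The next formula extends a classical one for Hermitian symmetric spaces (cf.\ \cite{fk}).

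\begin{proposition}\label{integral}
For $u,w\in\cO$ and $\Re t$ large,
\[\int_{\overline N}u(z)\overline{w(z)}\,|zv|^{-2t}\,dz=\frac{S_t^{-1}(u,\overline w)}{d(t)}\ .\]
\end{proposition}

\begin{proof}
Choose $k$ with $u,w\in V_k$. Then $|u(z)|$ and $|w(z)|$ are $O(|zv|^k)$, and $|zv|\geq1$. So the integral is holomorphic and bounded for $\Re t>k$. If $t\geq k$ is an integer, then $u,w\in V_t$ and the integral equals $\int_K(gv_t,u)\overline{(gv_t,w)}\,dg$. By Schur's orthogonality relations, this is the scalar product of $u$ and $\overline w$ in $V_t$, divided by $d(t)$. For $t$ large, $S_t$ is invertible in the degrees which occur in $V_k$, and this scalar product is $S_t^{-1}(u,\overline w)$.

Thus the formula holds at all large integers. Its right side is rational. A holomorphic function of polynomial growth on a right half-plane which vanishes on an arithmetic progression of real numbers is zero (Carlson's theorem), so the formula holds in general.
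\end{proof}

The polynomials $\widetilde b$ for which an identity as in Lemma \ref{continuation} holds form, with $0$, an ideal. Its monic generator is the \emph{Bernstein-Sato polynomial} of $f$.

\begin{theorem}\label{bs}
For every nonzero dominant integral weight $\omega$, the Bernstein-Sato polynomial of $f$ is
\[b(s)=\prod_{s_0\in\mathbb Q}(s-s_0)^{m_\omega(s_0)-m_\omega(s_0+1)}\ .\]
The module $M_t$ is irreducible if and only if $b(t-i)\neq0$ for all integers $i\geq1$.
\end{theorem}

\begin{proof}
The product formula for $b$ is Proposition \ref{roots}. Let $\widetilde b$ be the Bernstein-Sato polynomial, which divides $b$ by Proposition \ref{identity}. Fix $s_0$, and take $k$ so large that $d(s_0+k)\neq0$ and $m_\omega(s_0)=\ell(s_0+k)-\ell(s_0)$. By Proposition \ref{translation}, there are $u\in V_k$ and $w\in V_l$, for some $l$, such that $S_{s+k}^{-1}(u,\overline w)$ has a pole of order $m_\omega(s_0)$ at $s_0$. The function
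\[|f(g)|^{2s}\,\overline{f(g)}^{\,k-l}\cdot(gv_k,u)\,\overline{(gv_l,w)}\,|gv|^{-2(s+k)}\]
is right invariant under $\mathbb P$, and on $\overline N$ it is the integrand of Proposition \ref{integral} for $t=s+k$. That integral is therefore the value of the distribution $|f|^{2s}\overline f^{\,k-l}$ on a test density which depends holomorphically on $s$. By Lemma \ref{continuation},
\[m_\omega(s_0)\leq\sum_{i\geq0}\ord_{s_0+i}\widetilde b\leq\sum_{i\geq0}\ord_{s_0+i}b=m_\omega(s_0)\ .\]
As $\widetilde b$ divides $b$, the two sums agree term by term. Hence $\widetilde b=b$.

Finally $\ell(t)=0$ for $\Re t$ very negative, by Proposition \ref{length}. So $\ell(t)=\sum_{i\geq1}\ord_{t-i}b$ for all $t$, which gives the last assertion.
\end{proof}

\noindent{\bf Example.} Let $\fg$ be of type $G_2$ and let $\omega$ be the highest root. The five elements of $\Phi$ contribute as follows:
\[\begin{array}{c|ccccc}
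\langle s\omega+\rho,\beta^\vee\rangle&s+1&s+2&2s+3&3s+4&3s+5\\ \hline
\delta(s_\beta(s\omega+\rho))&3s+4&-3s-5&1&3s+5&-3s-4
\end{array}\]
Hence $b(s)=(s+1)(s+\frac43)(s+\frac32)(s+\frac53)$. The polynomial used in \cite{h2} for this space has degree six.

\section{Meromorphic continuation and order of the poles}

From now on $\omega=2\rho_\fn$ and $s=\lambda-\frac12$. Then $s\omega+\rho=2\lambda\rho_\fn+\rho_\fl$, so $m_\omega(s)$ is the number $m(\lambda)$ of \eqref{m}. Moreover $\widetilde c(o,go)=(|f(g)|/|gv|)^\epsilon$, and $f$ is real on $G$ in the real case. Lemma \ref{continuation} and Propositions \ref{roots} and \ref{identity} thus give, in both cases, the meromorphic continuation of $T_\lambda$ and the bound
\begin{equation}\label{upper}
m_X(\lambda)\leq m(\lambda)\ .
\end{equation}
In particular all poles are real and less than $\frac12$.

\subsection{Complex flag manifolds}

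\begin{theorem}\label{complex}
Let $G$ be a complex semisimple group and $P$ any proper parabolic subgroup. Then $m_X(\lambda)=m(\lambda)$ for all $\lambda\in\mathbb C$. Equivalently, if $b(s)=\prod_i(s+a_i)$, the family
\[J_\lambda\Big/\prod_i\Gamma\big(\lambda-\tfrac12+a_i\big)\]
is entire and vanishes for no $\lambda$.
\end{theorem}

\begin{proof}
For $u,w\in V_k$, the function $u(z)\overline{w(z)}|zv|^{-2k}$ extends to a smooth function $\varphi_{u,w}$ on $X$. As $\widetilde c(o,zo)=|zv|^{-2}$, Proposition \ref{integral} gives
\begin{equation}\label{test}
T_\lambda(\varphi_{u,w})=\frac{S_{s+k}^{-1}(u,\overline w)}{d(s+k)}\ .
\end{equation}
In view of \eqref{upper}, it is enough to find, for each real $\lambda_0$, such a function with a pole of order $m(\lambda_0)$. Let $s_0=\lambda_0-\frac12$.

Suppose first that $\lambda_0\geq0$, and let $\Lambda=s_0\omega+\rho$. A root $\beta$ with $\langle\Lambda,\beta^\vee\rangle=0$ contributes $\delta(\Lambda)=1$ to \eqref{m}, so these roots contribute $\ord_{s_0}d$ in all. Let $w_\fl$ be the longest element of the Weyl group of $\fl$. It permutes $\Phi$, the polynomial $\delta$ is invariant under $-w_\fl$, and $-w_\fl\Lambda=(-s_0-1)\omega+\rho$. By Proposition \ref{length}, the substitution $\beta\mapsto w_\fl\beta$ turns the sum of the remaining terms of \eqref{m} into $\ell(-s_0-1)$. This is $0$ by Lemma \ref{fair}. Hence $m(\lambda_0)=\ord_{s_0}d$, which is the order of the pole of $T_\lambda(1)=1/d(s)$.

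Suppose now that $\lambda_0<0$. Take $k$ large and $t_0=s_0+k$. Then $d(t_0)\neq0$. By Lemma \ref{fair} and Proposition \ref{roots}, $m(\lambda_0)=\ell(t_0)$ and $\cO_{t_0}=U\cdot V_k$. The leading coefficient $B$ of $S_t^{-1}$ at $t_0$ is a nonzero contravariant form on $\cO_{t_0}$. Assume that $B(V_k,V_k)=0$. Since $V_k$ is stable under $\tau(U)=U(\fn)$,
\[B(\cO,V_k)=B(U\cdot V_k,V_k)=B(V_k,\tau(U)\cdot V_k)=0\ .\]
Then $B(\cO,\cO)=B(\cO,U\cdot V_k)=B(\tau(U)\cdot\cO,V_k)=0$, a contradiction. So \eqref{test} has a pole of order $\ell(t_0)$ for some $u,w\in V_k$.

By Proposition \ref{roots}, the product of Gamma functions has a pole of order $m(\lambda)$ at $\lambda$. At a regular point $T_\lambda\neq0$, as one sees on the open set where $\widetilde c(o,\cdot)>0$. This gives the last assertion.
\end{proof}

\noindent{\bf Remark.} When $P$ is maximal, the theorem covers all characters of $P$. Indeed, let $f$ now be attached to the fundamental weight $\omega$ of $P$, of which $2\rho_\fn$ is a multiple. The kernels of the intertwining operators are the $|f|^{2s}\overline f^{\,-j}$, $j\in\NN$, and their conjugates. The order of the pole at $s$ is at most $m_\omega(s)$ by Lemma \ref{continuation}. It is at least $m_\omega(s)$, because multiplication by $\overline f^{\,j}$ gives $|f|^{2s}$.

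\subsection{Real $R$-spaces}

In the real case take $\tau=-\sigma$, so that $(\,,)$ is the bilinear extension of the Euclidean product on the real points of $V_1$. Let $\fk$ be the complexified Lie algebra of $K$. The polynomial $Q(z)=(zv,zv)$ is a $K$-fixed element of $V_2$, and $Q(1)=1$. For $t\in\mathbb C$, expand $Q^{t/2}$ as a formal series. Its homogeneous components are polynomial in $t$, so that
\[\Psi_t(u)=S_t^{-1}(u,Q^{t/2}),\qquad u\in\cO\ ,\]
is a finite sum, rational in $t$. The series $Q^{t/2}$ is annihilated by $\fk$ when $t\in2\NN$, hence for all $t$. Thus $\Psi_t$ vanishes on $\fk\cdot\cO_t$.

\begin{theorem}\label{real}
Let $X$ be any $R$-space.

$i)$ $m_X(\lambda)\leq m(\lambda)$ for all $\lambda$.

$ii)$ Let $\lambda$ be real and let $k\in2\NN$ with $k\geq\frac12-\lambda$. Then $m_X(\lambda)$ is the order of the pole at $t=\lambda-\frac12+k$ of the restriction of $\Psi_t$ to $V_k$.

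$iii)$ $m_X(\lambda-2)=m_X(\lambda)$ for all real $\lambda\leq0$.

In particular the restriction of $\Psi_t$ to $V_4$ determines all the poles of $J_\lambda$ and their orders.
\end{theorem}

\begin{proof}
Assertion $i)$ is \eqref{upper}. For $ii)$, let $\mathcal E_k$ be the $K$-stable space of the functions $\varphi_u(y)=(\hat y^{\otimes k},u)$, $u\in V_k$. Let $I(t)=\int_X|(\hat y,v)|^t\,dy$. By $i)$, $I$ is holomorphic near $[0,+\infty)$, and it is positive there. We claim that
\begin{equation}\label{realtest}
T_\lambda(\varphi_u)=I(s+k)\,\Psi_{s+k}(u)\ .
\end{equation}
If $s$ is a large even integer and $t=s+k$, the left side is the scalar product in $V_t$ of $u$ with the $K$-fixed vector $\int_X\hat y^{\otimes t}dy$. Since $\fg=\fk+\fp$, one has $V_t=U(\fk)v_t$, so a $K$-fixed vector is determined by its scalar product with $v_t$. The vector in question is therefore $I(t)Q^{t/2}$, and \eqref{realtest} holds for these values of $s$. Carlson's theorem extends it to all $s$.

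It remains to show that the leading coefficient of $T_\lambda$ does not vanish on $\mathcal E_k$. The leading coefficient of $J_\lambda$ is a nonzero continuous intertwining operator and $\mathcal E_k$ is $K$-stable. So it suffices to prove that $\pi_\lambda(G)\mathcal E_k$ spans a dense subspace of $\mathcal C^\infty(X)$. The function $\psi_g(x)=|g\hat x|^k$ belongs to $\mathcal E_k$, and $\pi_\lambda(g)\psi_g=\pi_{\lambda+k}(g)1$. We are reduced to the cyclicity of $1$ for $\pi_{\lambda+k}$, a special case of a theorem of Kostant \cite{ko}, which can be seen directly. Let $t=s+k\geq0$, and let $\psi$ be a $K$-finite function orthogonal to all the $\pi_{\lambda+k}(g)1$. Then
\[\int_X\psi(gy)\,|g\hat y|^t\,dy=0\qquad(g\in G)\ .\]
Take $g=g_0\exp(rH)$ with $g_0\in K$, divide by $e^{rt\omega(H)}$ and let $r\to+\infty$. Dominated convergence gives $I(t)\psi(g_0o)=0$. So $\psi=0$, and $ii)$ follows.

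For $iii)$, let $\lambda\leq0$, let $k$ be as in $ii)$ and put $t_0=s+k$. By Lemma \ref{fair}, $\cO_{t_0}=U(\fg)V_k$. This equals $U(\fk)V_k$, because $V_k$ is stable under $\fp$. On the whole of $\cO$, the functional $\Psi_t$ has a pole of finite order at $t_0$. Its leading coefficient is nonzero and vanishes on $\fk\cdot\cO_{t_0}$, so it does not vanish on $V_k$. By $ii)$, $m_X(\lambda)$ is thus the order of the pole of $\Psi_t$ on $\cO$ at $t_0$. The pair $(\lambda-2,k+2)$ leads to the same $t_0$, whence $iii)$.

By $iii)$ it is enough to know $m_X$ on $(-2,\frac12)$, where $k=4$ is allowed.
\end{proof}

\subsection{Symmetric $R$-spaces}

We now use the notation of \cite{c}, Sections 2, 3 and 6. Let $X$ be a simple symmetric $R$-space of rank $r$ and genus $p$. The restricted roots $\theta_i-\theta_j$, $\theta_i+\theta_j$, $\theta_i$, $2\theta_i$ have multiplicities $a_+$, $a_-$, $b$, $c-1$, and $a=a_++a_-$ (from here on $b$ is this integer). One has $\widetilde c(o,\cdot)=\mathsf k^{p/2}$, where $\mathsf k$ is smooth, invariant under $K\cap P$, and equal to $\prod_j\cos^2\theta_j$ on the maximal torus $(\mathbb R/\pi\ZZ)^r$. Thus $T_\lambda=\mathsf k^\zeta$ with $\zeta=\frac p2(\lambda-\frac12)$. Write $n(\zeta)=m_X(\lambda)$.

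By the classification, either $a_+=a_-$ (which includes $r=1$), or $X$ is of Euclidean type ($a_-=b=0$, $c=1$), or $X$ is the quadric which compactifies $\mathbb R^{p_1,p_2}$ with $2\leq p_1<p_2$. The next theorem is a consequence of classical integral formulas, and several of its cases are contained in the works quoted in the introduction. It is included to complete the statements of \cite{c}.

\begin{theorem}\label{symmetric}
$i)$ If $a_+=a_-$, then $n(\zeta)=\#\{0\leq i<r:\ \zeta+\frac c2+\frac{ia}4\in-\NN\}$.

$ii)$ If $X$ is of Euclidean type and $r\geq2$, then $n(\zeta)=0$ for $\zeta\in\ZZ$, and $n(\zeta)=1$ if $a$ is odd and $\zeta\in-\frac12-\NN$. In all other cases $n(\zeta)=\#\{0\leq i<r:\ 2\zeta+1+\frac{ia}2\in-\NN\}$.

$iii)$ For the quadric, $n(\zeta)$ is the number of true statements among the following two: $\zeta\in-\frac12-\NN$; $\ 2\zeta+\frac{p_1+p_2}2\in-\NN$ and $2\zeta+p_2$ is not an odd integer.
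\end{theorem}

\begin{proof}
As $\mathsf k^{\zeta+1}=\mathsf k\cdot\mathsf k^\zeta$, one has $n(\zeta+1)\leq n(\zeta)$. The order can be tested on $K$-finite functions, which are dense. After averaging over $K\cap P$, such a function restricts to a trigonometric polynomial on the torus. It is then integrated against $\mathsf k^\zeta$ times the density
\[\prod_j|\sin2\theta_j|^{c-1}|\sin\theta_j|^b\prod_{i<j}|\sin(\theta_i-\theta_j)|^{a_+}|\sin(\theta_i+\theta_j)|^{a_-}\ .\]
Below, $P_\mu$ is the Jack polynomial of parameter $1/\gamma$, $\Delta$ is the Vandermonde product, and $C_\mu$ is a nonzero constant independent of $\zeta$.

$i)$ The weight is invariant under signed permutations, so the trigonometric polynomial may be taken to be a symmetric polynomial in the $u_j=\cos^2\theta_j$. Let $\alpha=\zeta+\frac c2$, $\beta=\frac{b+c}2$ and $\gamma=\frac a4$. Kadell's integral (\cite{kd}, \cite{fw}) states that, for any partition $\mu$,
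\[\int_{[0,1]^r}P_\mu(u)\prod_ju_j^{\alpha-1}(1-u_j)^{\beta-1}|\Delta(u)|^{2\gamma}du
=C_\mu\prod_{i=0}^{r-1}\frac{\Gamma(\alpha+i\gamma+\mu_{r-i})}{\Gamma(\alpha+\beta+(r-1+i)\gamma+\mu_{r-i})}\ .\]
This gives the upper bound. Conversely, let $i_0$ be the largest index with $\alpha+i_0\gamma\in-\NN$, and let $l=-\alpha-i_0\gamma$. Take $\mu=0$ and replace $\zeta$ by $\zeta+l$. Every index counted in the statement still gives a pole of the numerator, and all arguments in the denominator are at least $\beta>0$. As $n(\zeta)\geq n(\zeta+l)$, the bound is attained.

$ii)$ Here the trigonometric polynomial may be taken to be a symmetric Laurent polynomial in the $w_j=e^{2i\theta_j}$. Let $\gamma=\frac a2$. The trigonometric form of the same integral \cite{fw} states that, for integers $\mu_1\geq\dots\geq\mu_r$,
\[\int P_\mu(w)\prod_j|1+w_j|^{2\zeta}|\Delta(w)|^{2\gamma}d\theta
=C_\mu\prod_{i=0}^{r-1}\frac{\Gamma(2\zeta+1+i\gamma)}{\Gamma(x_i)\Gamma(y_i)}\ ,\]
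where $x_i=\zeta+1+i\gamma+\mu_{r-i}$ and $y_i=\zeta+1+i\gamma-\mu_{i+1}$. Let $A=\{0\leq i<r:\zeta+i\gamma\in\ZZ\}$. If $A$ is empty, the denominator has no pole and $n(\zeta)$ is the order of the numerator. Otherwise either $\zeta\in\ZZ$, or $a$ is odd and $\zeta\in\frac12+\ZZ$. For the upper bound we may then assume that $\zeta$ is very negative. If $i,i'\in A$ and $i+i'\leq r-1$, then $x_{i'}+y_i\leq2\zeta+2+(r-1)\gamma\leq0$, so $\Gamma(x_{i'})\Gamma(y_i)$ has a pole.

If $\zeta\in\ZZ$, the numerator has order $\#A$. Pairing $i$ with $i'=\max A-i$ produces $\#A$ poles in the denominator, so $n(\zeta)=0$. In the other case the numerator has order $\lceil r/2\rceil$ and $A$ consists of the odd indices. Pair the odd indices $i\leq r-2$ with the same indices in reverse order. This produces $\lceil r/2\rceil-1$ poles in the denominator, so $n(\zeta)\leq1$. Finally $\mu=0$ shows that $n(-\frac12)\geq1$, and there is no pole for $\zeta>-\frac12$.

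$iii)$ Here $\mathsf k$ is the square of a linear form which cuts out a tangent hyperplane section of the quadric, up to a smooth positive factor. This section is smooth except at one point. In a chart centered at that point, it is given by the quadratic form $q$ of $\mathbb R^{p_1,p_2}$. So $n(\zeta)$ is the order of the pole of $|q|^t$ at $t=2\zeta$. Now
\[2\cos\tfrac{\pi t}2\ |q|^t=e^{-i\pi t/2}(q+i0)^t+e^{i\pi t/2}(q-i0)^t\ .\]
By \cite{gs}, Ch.\ III, \S2, the only poles of $(q\pm i0)^t$ are simple poles at the points of $-\frac{p_1+p_2}2-\NN$. The residues are $e^{\mp i\pi p_2/2}$ times one and the same nonzero distribution. So the right side has a pole exactly at those of these points where $\cos\frac\pi2(t+p_2)\neq0$. Division by $\cos\frac{\pi t}2$ adds at most $1$ to the order, and only at odd integers. At a negative odd integer, $|q|^t$ does have a pole along the smooth part of the cone. The result follows.
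\end{proof}

For a real projective space ($r=c=1$), the poles are the points $\zeta=-\frac12,-\frac32,\dots$ and no others. The negative integers, which also appear in the list of \cite{c}, Section 13.2, are regular points. The lists given there should thus be read as lists of possible poles.

\end{document}
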